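# Exact Exponents of Abstract Phase-space Networks in Lattice Reactive Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** An abstract phase-space network records the transitions of a reactive system between cells of its concentration space. For the Lattice Limit Cycle (LLC) model, Provata and Panagakou found numerically a degree exponent $\gamma\simeq1$ and a clustering coefficient $c(N)\sim N^{-\nu}$ with $\nu\simeq1.46$. They attributed both to fractal spatial patterns. Here the exponents are derived rigorously from the Kinetic Monte Carlo rules, for large lattices. We obtain $\gamma=1$, but $\nu=2$, with an explicit amplitude and error term. No Gaussian, mean-field or mixing assumption is needed. When one concentration is recorded, the only hypothesis is that the reactive state on an $L\times L$ lattice survives for $2L^2$ Monte Carlo steps on average. This hypothesis can be dropped if a vanishing rate of spontaneous conversion is added. Versions for several concentrations and for a single finite trajectory are also proved. The results extend to general local reaction schemes, including independent sites, so the exponents are not evidence of fractality.

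## I. Introduction

A time series can be turned into a network in several ways [1]. In a *transition network* the phase space is divided into cells, and two cells are linked with a weight equal to the frequency of transitions between them [2]. Networks of this kind have been used for symbol sequences [3], multifractal signals [4] and molecular conformations [5,6].

Provata and Panagakou [7] introduced the construction for reactive systems. They applied it to Kinetic Monte Carlo (KMC) simulations of the Lattice Limit Cycle (LLC) model [8] on a $256\times256$ lattice. Link weights and degrees followed power laws with exponent close to $-1$, and the average clustering coefficient was fitted by $N^{-1.46}$, where $N$ is the number of cells. The fractal borders between domains of different species were proposed as the origin of these laws.

The closest analytical work is that of Gfeller and co-workers on diffusion in an energy landscape. For a quadratic well in $r$ dimensions the node weights have density proportional to $x^{-1}[\ln(x_0/x)]^{r/2-1}$ [5]. Unweighted degrees and clustering coefficients have been approximated for uncorrelated sampling [6]. These calculations start from a known smooth density. For a nonequilibrium lattice model such as the LLC no such density is known, and we know of no central limit theorem for its long-time behaviour. They also do not address the exponent $\nu$.

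The present study derives both exponents from the microscopic dynamics. The main step is a Harnack inequality for the measured transition matrix: nearby entries have nearly equal values, whatever pattern the lattice forms. There are three consequences.

1. Link weights and degrees have exponent $1$ (Theorem 1).
2. The clustering coefficient, averaged over a region carrying all but a vanishing part of the weight, equals $KN^{-2}[1+o(1)]$ (Theorem 2 and Corollary 1).
3. If a run has fluctuations of normal size, about as many steps as there are possible links suffice. The $N^{-2}$ law then holds up to logarithms even when the most rarely visited cells are included (Theorem 3).

Two ideas are borrowed. The extraction of independent coin tosses from shielded regions comes from proofs of local limit theorems by Davis and McDonald [9] and by Penrose and Peres [10], where it is combined with a central limit theorem. Lemma 1 is a binomial version of the gradient bound for Gaussian mixtures used by Jiang and Zhang [11].

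Section II defines the networks and proves the gradient bound. Section III shows that KMC transition matrices satisfy it. Section IV derives the exponents, and the concluding section discusses limitations and open problems.

## II. Abstract Networks and Smoothed Laws

Consider a lattice of $V=L^2$ sites, and let $Y\in\{0,\dots,V\}^n$ list the particle numbers of the $n$ recorded species. Let $m(y,y')$ be the fraction of all recorded steps that lead from $y$ to $y'$. We regard $m$ as a probability measure on $\mathbb Z^{2n}$, with marginals

$$d^+(y)=\sum_{y'}m(y,y'),\qquad d^-(y)=\sum_{y'}m(y',y).$$

The *nodes* are the cubic cells $Q_i$ of the grid $w\mathbb Z^n$, where the width $w$ is a positive integer. As in Ref. [7], the *link weights* and *degrees* are

$$M_{ij}=m(Q_i\times Q_j),\qquad D_i^+=\sum_jM_{ij},\qquad D_i^-=\sum_jM_{ji}.$$

The *local clustering coefficient* [7,12] is

$$c_l=\frac{\sum_{i,j}M_{li}M_{ij}M_{jl}}{\sum_{i\ne j}M_{li}M_{jl}}=\frac{(M^3)_{ll}}{D_l^+D_l^--(M^2)_{ll}},\tag{1}$$

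with $c_l=0$ if the denominator vanishes. If a region $W$ consists of $N=|W|/w^n$ cells, $c_W(N)$ denotes the average of $c_l$ over them. The exponent $\nu$ describes this average as the partition of a fixed region is refined.

Two reference cases are useful.

1. For the structureless matrix $M_{ij}=N^{-2}$, Eq. (1) gives $c_l=1/[N(N-1)]$. With this normalisation the uncorrelated value of $\nu$ is therefore $2$.
2. Normalisation alone does not force $\nu=2$. Take the map $x\mapsto4x(1-x)$ with its arcsine invariant density and $N$ equal cells. For the cell at $0$, both $M_{11}$ and $D_1^\pm$ have order $N^{-1/2}$. Thus $c_1$ has order at least $N^{-1/2}$, and the average has order at least $N^{-3/2}$.

The following property excludes singularities such as the one in the second case. Fix a large even integer $k$ and put $\sigma=\sqrt k$.

**Definition.** A law on $\mathbb Z^r$ is *smoothed* if it is the law of $Z+J$, where $Z$ is arbitrary and $J$ is independent of $Z$, with independent $\mathrm{Bin}(k,\frac12)$ coordinates. The law of a pair $(Y,Y')$ is a *smoothed pair law* if the law of $(Y,Y'-Y)$ is smoothed.

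Both classes are closed under mixtures, and both marginals of a smoothed pair law are smoothed.

Throughout, $|\cdot|$ denotes the $\ell^1$ norm. The letters $\kappa$ and $C$ denote small and large positive constants, which may change from line to line.

**Lemma 1.** *Let $g$ be a smoothed law on $\mathbb Z^r$, or a smoothed pair law with $r=2n$. Put $U(z)=\ln[e/(\sigma^rg(z))]$. Then $g\le\sigma^{-r}$, and $\Phi=\min(\sqrt U,\sigma/12)$ satisfies*

$$|\Phi(z)-\Phi(z')|\le12|z-z'|/\sigma.\tag{2}$$

*Moreover, if $1\le\ln(1/\tau)\le2\sigma$, then*

$$\left|\ln\frac{g(z')+\tau}{g(z)+\tau}\right|\le C\,\frac{|z-z'|\sqrt{\ln(1/\tau)}}{\sigma}.\tag{3}$$

*Proof.* Let $f(j)=2^{-k}\binom kj$. For $0\le t\le k/2$,

$$\frac{f(k/2\pm t)}{f(k/2)}=\prod_{i=1}^t\Big(1-\frac{2i-1}{k/2+i}\Big)\le e^{-t^2/k}.$$

Also $f(k/2)\le1/\sigma$. For a smoothed law these bounds give $g\le\sigma^{-r}$ and

$$\mathbb E\big[e^{(J_i-k/2)^2/k}\,\big|\,Z+J=z\big]\le\frac1{\sigma^rg(z)}.$$

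By Jensen's inequality, the conditional mean of $|J_i-k/2|$ is at most $\sigma\sqrt{U(z)}$.

For $0\le j\le k$ we have

$$\frac{f(j+1)}{f(j)}=\frac{k-j}{j+1}\ge1-\frac{4|j-k/2|+2}{k},$$

and by symmetry $f(j-1)/f(j)$ obeys the same bound. Averaging conditionally on $Z+J=z$ shows that, for every neighbour $z'$ of a point with $g(z)>0$,

$$g(z')\ge g(z)\big[1-6\sqrt{U(z)}/\sigma\big].\tag{4}$$

If $\sqrt{U(z)}\le\sigma/12$, it follows that

$$U(z')\le U(z)+12\sqrt{U(z)}/\sigma\le\big(\sqrt{U(z)}+6/\sigma\big)^2.$$

Otherwise $\Phi(z)$ is already maximal. In either case $\Phi(z')\le\Phi(z)+6/\sigma$.

Next, $U\le\ln(e/g)$, and $x\sqrt{\ln(e/x)}$ increases on $(0,1]$. Hence $g\sqrt U\le(g+\tau)\sqrt{\ln(e/\tau)}$, and Eq. (4) gives

$$g(z')+\tau\ge(g(z)+\tau)\big[1-6\sqrt{\ln(e/\tau)}/\sigma\big].$$

This also holds when $g(z)=0$. Exchanging $z$ and $z'$ and iterating along a lattice path proves Eqs. (2) and (3). For a pair law, one step in $(y,y')$ is at most two steps in $(y,y'-y)$, which doubles the constants. ∎

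## III. Working Example: The Lattice Limit Cycle Model

### A. The Model

Each site of the $L\times L$ periodic square lattice holds a particle $X_1$, holds a particle $X_2$, or is empty ($S$). The LLC reactions [8] are

$$2X_1+2X_2\xrightarrow{p_1}3X_2+S,\qquad S+X_1\xrightarrow{p_2}2X_1,\qquad X_2+S\xrightarrow{p_3}2S.$$

In an Elementary Time Step (ETS), a site is selected uniformly at random. It reacts with the stated probability if it finds the required partners among its nearest neighbours. A Monte Carlo Step (MCS) consists of $V$ ETS. We allow any $p_1\in[0,1]$ and $p_2,p_3\in(0,1)$, including the values $(0.9585,0.016,0.026)$ of Ref. [7]. The number of $X_1$ particles is recorded if $n=1$, and both particle numbers are recorded if $n=2$.

The proofs apply to every *local scheme*. By this we mean a random rule that reads and changes only the *cross* formed by the selected site and its four neighbours.

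Fix $q>0$. A site is *$i$-reactive* if its update, in the present configuration, has each of the following outcomes with probability at least $q$:

- $Y$ is unchanged;
- $Y$ changes by one specified vector among $\pm e_i$.

A configuration is *active* if it has at least $A$ $i$-reactive sites for each $i\le n$. We assume throughout that

$$qA\ge L^\alpha\quad\text{for some fixed }\alpha\in(0,2),\tag{5}$$

and that $L$ is large. Constants depend only on $n$ and $\alpha$ unless stated otherwise.

For the LLC one may take $q=\min(p_2/4,p_3/4,1-p_2,1-p_3)$. This is valid whether the algorithm inspects one random neighbour or all four. Empty sites adjacent to $X_1$ are then 1-reactive, and $X_2$ sites adjacent to an empty site are 2-reactive. Activity thus means that these interfaces have size at least of order $L^\alpha$, which allows any positive fractal dimension.

The LLC has absorbing configurations, so its long-time network on a finite lattice is trivial unless the run is kept active. We therefore also consider the *noisy LLC*. Here the selected site receives a uniformly random state with probability $\varepsilon$, and follows the LLC rule otherwise. Every site is then 1-reactive with $q=\varepsilon/3$. For $n=1$ and $\varepsilon\ge3L^{\alpha-2}$, every configuration is active with $A=V$.

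### B. Kinetic Monte Carlo Noise

From now on, $k=\sigma^2$ is the largest even integer not exceeding $e^{-26}qA'$, where $A'=\lfloor A/(82n)\rfloor$. Thus $\sigma$ has order $\sqrt{qA}$, and $\kappa L^{\alpha/2}\le\sigma\le L$. If $q$ is fixed and $A$ is proportional to $V$, then $\sigma$ has order $L$. Let $Y_t$ be the value of $Y$ after $t$ MCS.

**Lemma 2.** *Start from any active configuration. Then the law of $(Y_1,Y_2)$ lies within total variation distance $\theta=2ne^2Ve^{-k/4}$ of a smoothed pair law.*

*Proof.* For each of the $2n$ labels $(i,h)$, with $i\le n$ and $h\in\{1,2\}$, choose $A'$ $i$-reactive sites. Do this so that all chosen sites are at mutual distance at least $5$. A greedy choice succeeds, because a ball of radius $4$ has $41$ sites.

Call a site $a$ with label $(i,h)$ *isolated* if the ball of radius $2$ about $a$ receives exactly one selection during the two MCS, and this is a selection of $a$ during MCS number $h$. No other update then touches the cross of $a$. The update at $a$ therefore sees the initial states, and its outcome affects no other update.

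Independently, flag each chosen site with probability $2q$. At an isolated flagged site, let a fair coin decide between the two increments in the definition of $i$-reactivity. At an isolated unflagged site, draw from the remaining part of the update law. This reproduces the dynamics exactly.

The numbers of selections of each site in each MCS are distributed as independent Poisson variables of mean $1$, conditioned on both totals being $V$. The conditioning event has probability at least $1/(e^2V)$.

The chosen balls are disjoint and have $13$ sites each. Without the conditioning, the number of isolated flagged sites with a given label is therefore $\mathrm{Bin}(A',2qe^{-26})$. Its mean is at least $2k$, so by the Chernoff bound it is smaller than $k$ with probability at most $e^{-k/4}$. Restoring the conditioning, every label has at least $k$ such sites except with probability at most $\theta$.

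On this event, take the first $k$ such sites for each label, and condition on all randomness except their $2nk$ coins. These coins remain independent and fair. The coins with label $(i,h)$ add a constant plus a $\mathrm{Bin}(k,\frac12)$ variable to coordinate $i$ of $Y_h-Y_{h-1}$. This holds for either sign of the increment, by the symmetry of a fair coin. Hence the conditional law of $(Y_1,Y_2-Y_1)$ is smoothed, and averaging proves the lemma. ∎

### C. The Transition Matrix

We treat two ways of measuring $m$.

The *single-run network* is that of Ref. [7]:

$$m(z)=\frac1T\,\#\{1\le t\le T:(Y_t,Y_{t+1})=z\}.$$

The run is called active if its configurations at times $0,\dots,T-1$ are active.

The *ensemble network* describes unlimited statistics. Start from any law on active configurations, and let $Y(s)$ be the value of $Y$ after $s$ ETS. Let the lifetime $\zeta$ be the first ETS at which the configuration is inactive, or a prescribed finite horizon if that comes first. Set

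$$m(z)=\frac1{\mathbb E\zeta}\,\mathbb E\,\#\{0\le s<\zeta:(Y(s+V),Y(s+2V))=z\}.\tag{6}$$

By the law of large numbers, this is the limit obtained by pooling independent runs, each sampled once per MCS from a uniformly random offset.

Fix a *sampling threshold* $\tau$ with $e^{-\sigma}\le\tau\le\sigma^{-2n}$, and write $u=\ln(1/\tau)$. For a single run we require $\tau\ge(\ln L)^5/T$ and set $\delta=1/\ln L$. For the ensemble we set $\delta=1/\sigma$. A *box* is a product of integer intervals, which may be infinite.

**Lemma 3.** *For the ensemble network there is a smoothed pair law $g$ such that*

$$|m(Q)-g(Q)|\le\delta\,[g(Q)+\tau]\quad\text{for every box }Q\subset\mathbb Z^{2n}.\tag{7}$$

*The same holds for an active single run, with $g$ depending on the run, outside an event of probability at most $4(V+1)^{4n}e^{-(\ln L)^2}$.*

*Proof.* By Eq. (5), $\theta\le e^{-\sigma}/(4\sigma)$ for large $L$. By the Markov property, Eq. (6) is a mixture of the laws in Lemma 2. This proves the first assertion.

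For a single run, let $I_t$ indicate the event $(Y_t,Y_{t+1})\in Q$. Let $\pi_t(Q)$ be its conditional probability given the history up to time $t-1$. Successive conditioning over times $t$ of one parity gives

$$\mathbb E\exp\Big[\lambda\sum_tI_t-(e^\lambda-1)\sum_t\pi_t(Q)\Big]\le1.$$

Take $\lambda=\pm\delta$, use $e^\lambda-1\le\lambda+\lambda^2$, and apply Markov's inequality at level $e^{(\ln L)^2}$. There are two signs, two parities and at most $(V+1)^{4n}$ relevant boxes. Outside an event of the stated probability we obtain, for all $Q$,

$$|m(Q)-\bar\pi(Q)|\le\delta\bar\pi(Q)+\frac{2(\ln L)^3}T,\qquad\bar\pi=\frac1T\sum_{t=1}^T\pi_t.$$

If the run is active, Lemma 2 places $\bar\pi$ within $\theta$ of a smoothed pair law. Finally, $2\theta+2(\ln L)^3/T\le\delta\tau$. ∎

All statements about single runs below refer to active runs, outside this exceptional event.

Apply Eq. (7) to single points and to the boxes $\{y\}\times\mathbb Z^n$ and $\mathbb Z^n\times\{y\}$. Lemma 1 then gives

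$$m\le2\sigma^{-2n},\qquad d^\pm\le2\sigma^{-n},\tag{8}$$

together with the Harnack inequality

$$\left|\ln\frac{m(z')+\tau}{m(z)+\tau}\right|\le C\Big(\delta+\frac{|z-z'|\sqrt u}\sigma\Big).\tag{9}$$

Equation (9) also holds with $d^+$ or $d^-$ in place of $m$.

## IV. Network Exponents of the Lattice Limit Cycle Model

Let $\Omega$ be a cube of side $R=\Lambda\sigma$, with $\Lambda\ge1$, that contains all states of nonzero degree. One can always take $R=V+1$. We consider cell widths

$$1\le w\le\kappa\sigma/\sqrt u,\qquad\text{and write}\qquad\rho=\delta+w\sqrt u/\sigma.\tag{10}$$

### A. Link Weights and Degrees

The two distributions can be treated together. An *element* is either a link, in which case $r=2n$, or a node weighted by one of its two degrees, in which case $r=n$. In both cases an element is a cube of side $w$ in $\mathbb Z^r$.

Put $x_0=(w/\sigma)^r$. Let $H(x)$ count the elements with weight in $[x,ex]$, so that the logarithmically binned distribution is $P(x)\propto H(x)/x$.

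**Theorem 1.** *Let $\tau\le x\le e^{-4}\Lambda^{-2r}x_0$ and $v=\ln(x_0/x)$. Then*

$$\kappa\,v^{r/2-1}\le x_0H(x)\le C\Lambda^r.\tag{11}$$

*Consequently, the exponent measured between any two weights $x_1>x_2$ in this range is*

$$\gamma=\frac{\ln[P(x_2)/P(x_1)]}{\ln(x_1/x_2)}=1+O\Big(\frac{\ln(\Lambda u)}{\ln(x_1/x_2)}\Big).\tag{12}$$

*Proof.* At most $(3R/w)^r$ elements have nonzero weight, which gives the upper bound.

Let $g$ be the law in Eq. (7), or its relevant marginal. It gives mass at least $\frac12$ to a cube with $R^r$ points. Some point therefore has $U\le2+r\ln\Lambda\le v/2$. Since $v\le u\le\sigma$, the truncation in $\Phi$ plays no role at the levels considered here. By Eq. (2), $U\le v$ on a cube of side $\kappa\sigma\sqrt v$ about this point.

Consider a lattice line that meets this cube and is parallel to the first axis. Because $g$ is summable, the line has a last point with $U\le v+\frac13$. By Eq. (2), the next $\lfloor\kappa\sigma/\sqrt v\rfloor$ points satisfy $v+\frac13<U\le v+\frac23$. Summing over the lines gives at least

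$$\kappa(\sigma\sqrt v)^{r-1}\,\sigma/\sqrt v=\kappa\sigma^rv^{r/2-1}$$

such points. They meet at least $\kappa v^{r/2-1}/x_0$ elements.

By Eqs. (2) and (10), we have $v+\frac14\le U\le v+\frac34$ throughout each such element $Q$. Hence $e^{1/4}x\le g(Q)\le e^{3/4}x$. Since $x\ge\tau$, Eq. (7) shows that the measured weight differs from $g(Q)$ by at most $2\delta g(Q)$. It therefore lies in $[x,ex]$.

This proves Eq. (11). Its two bounds differ by a factor at most $C\Lambda^r\sqrt u$, which gives Eq. (12). ∎

We can always arrange $\ln(\Lambda u)\le C\ln L$. An active run of length $T=L^b$ thus has $\gamma=1+O(1/b)$ for large $b$. In the ensemble network the range of weights extends down to $e^{-\sigma}$, and $\gamma\to1$ as $L\to\infty$.

### B. Clustering Coefficient

For a state $y$ with $d(y)=\min(d^+(y),d^-(y))>0$, define

$$\chi(y)=\frac{\sum_{y',y''}m(y,y')\,m(y',y'')\,m(y'',y)}{d^+(y)\,d^-(y)}.$$

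This quantity does not depend on the partition. It is a weighted average of entries of $m$, so $\chi\le2\sigma^{-2n}$.

**Lemma 4.** *Let $y\in Q_l$, and suppose that $\omega=\tau R^n/d(y)\le\kappa$. Then*

$$c_l=w^{2n}\big[(1+O(\rho))\chi(y)+O(\omega\sigma^{-2n})\big].\tag{13}$$

*Proof.* Write $d^\pm=d^\pm(y)$, and define $\tilde m=w^{-2n}M_{ij}$ on $Q_i\times Q_j$. Equation (9) gives

$$\tilde m(z)=(1+O(\rho))\,m(z)+O(\tau).\tag{14}$$

Every sum below can be restricted to the cells that meet $\Omega$, which contain at most $(3R)^n$ points. Therefore

$$D_l^\pm=w^nd^\pm[1+O(\rho+\omega)].\tag{15}$$

The numerator of Eq. (1) is

$$(M^3)_{ll}=w^{4n}\sum_{y',y''}\tilde m(y,y')\,\tilde m(y',y'')\,\tilde m(y'',y).$$

Insert Eq. (14) and use Eq. (8). The terms with $O(\tau)$ in the first factor sum to at most $C\tau R^n\sigma^{-2n}d^-$. Those with $O(\tau)$ in the last factor sum to at most $C\tau R^n\sigma^{-2n}d^+$. Those with $O(\tau)$ in the middle sum to at most $C\tau d^+d^-$. Equation (8) also gives $\tau\le2\omega\sigma^{-2n}$, so all three are $O(\omega\sigma^{-2n}d^+d^-)$. Hence

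$$(M^3)_{ll}=w^{4n}d^+d^-\big[(1+O(\rho))\chi(y)+O(\omega\sigma^{-2n})\big].\tag{16}$$

For the denominator, put $\ell=\lfloor\sigma/\sqrt u\rfloor$. By Eq. (9), $m(y,\cdot)+\tau$ varies by a bounded factor on any cube of side $\ell$. Summing over such a cube gives $m(y,y')\le C(d^+\ell^{-n}+\tau)$. With Eqs. (14) and (15), this implies

$$\max_iM_{li}\le C(\rho+\omega)D_l^+.$$

Since $(M^2)_{ll}\le D_l^-\max_iM_{li}$, the denominator of Eq. (1) equals $w^{2n}d^+d^-[1+O(\rho+\omega)]$. Divide Eq. (16) by it and use $\chi\le2\sigma^{-2n}$. ∎

A clustering exponent is meaningful only if triangles are present. Call $y$ a *returning state* if $m(y,y)\ge V^{-4n}$. For $n=1$, Corollary 1 below shows that survival alone produces such a state.

**Theorem 2.** *Take the ensemble network, or a single run with $T\ge V^{32n}(\ln L)^5$. Suppose that there is a returning state. Fix an integer $w_0\le\kappa\sigma/\sqrt{\ln L}$. Let $W$ be the union of the cells of width $w_0$ that contain a state with $d(y)\ge V^{-16n}$. Then, for every divisor $w$ of $w_0$ and $N=|W|/w^n$,*

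$$c_W(N)=\frac{K_W}{N^2}\Big[1+O\Big(\delta+\frac{w\sqrt{\ln L}}\sigma\Big)\Big],\qquad K_W=|W|\sum_{y\in W}\chi(y).\tag{17}$$

*The amplitude $K_W$ is positive and independent of $N$.*

*Proof.* Choose $\tau=V^{-32n}$ and $R=V+1$, so that $u=64n\ln L$. Equation (9) for the degrees gives $d\ge\kappa V^{-16n}$ throughout $W$. In particular $|W|\le(V+1)^n$, and $\omega\le CV^{-15n}$ on $W$.

Average Eq. (13) over $y\in W$ and substitute $w^n=|W|/N$. This yields

$$N^2c_W(N)=(1+O(\rho))K_W+O(V^{-13n}).$$

A returning state $y$ belongs to $W$, and $K_W\ge\chi(y)\ge m(y,y)^3\ge V^{-12n}$. The last error is therefore $O(V^{-n}K_W)$, which is $O(\rho K_W)$. ∎

The region $W$ omits almost no weight. Indeed,

$$\sum_{y\notin W}d^+(y)\le(V+1)^nV^{-16n}+\sum_y\big(d^+(y)-d^-(y)\big)_+.$$

The two degrees count the same visits apart from the ends of a run. The last sum is thus at most $1/T$ for a single run, and at most $V/\mathbb E\zeta$ for the ensemble.

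**Corollary 1.** *Let $n=1$, with any reaction probabilities allowed in Sec. III A. Consider either*

1. *the ensemble network of the LLC, with mean lifetime at least $2L^2$ MCS; or*
2. *the $T\to\infty$ network of the noisy LLC, with any $\varepsilon\ge3L^{\alpha-2}$.*

*Then Eqs. (12) and (17) hold, with $\delta=1/\sigma$, and $W$ carries weight at least $1-1/V$. Thus $\gamma=1$ and $\nu=2$ as $L\to\infty$.*

*Proof.* In case 2 the chain is finite, irreducible and aperiodic. Its $T\to\infty$ network is almost surely the ensemble network with stationary initial law and horizon $2V^2$. In both cases, therefore, $\mathbb E\zeta\ge2V^2$. The weight bound follows, and it remains to find a returning state.

Let $\Delta(s)=Y(s+2V)-Y(s+V)$. An update changes at most five sites, so $|\Delta(s+1)-\Delta(s)|\le10$.

Suppose that $|\Delta|\ge6$ at $V^2$ consecutive times, starting at $s$. Then $\Delta$ cannot change sign there, so

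$$\Big|\sum_{j=0}^{V-1}\Delta(s+jV)\Big|\ge6V.$$

This is impossible, because the sum telescopes and $0\le Y\le V$.

Hence at least $\zeta/V^2-1$ of the times $s<\zeta$ have $|\Delta(s)|\le5$. By Eq. (6), the entries $m(y,y')$ with $|y-y'|\le5$ have total weight at least $1/(2V^2)$. There are at most $11(V+1)$ of them, so one is at least $\kappa V^{-3}$. Equation (9), with $\tau=V^{-32}$, then gives $m(y,y)\ge V^{-4}$. ∎

### C. Shorter Runs and the Role of Fractal Patterns

Theorem 2 allows arbitrary fluctuations, including macroscopic oscillations, at the price of very long runs. Much shorter runs suffice when the fluctuations have normal size.

Fix a constant $B$, on which all constants may now depend. Call a run *normal* if, for some $\bar y\in\mathbb Z^n$,

$$\frac1{T+1}\sum_{t=1}^{T+1}\exp\frac{|Y_t-\bar y|^2}{B\sigma^2}\le2.\tag{18}$$

This is a bound on the tails of the recorded series. It does not prescribe its distribution or its correlations.

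**Theorem 3.** *Consider a normal run with $\sigma^{2n}(\ln L)^{n+6}\le T\le L^B$. Put $\tau=(\ln L)^5/T$, and let $w$ satisfy Eq. (10).*

*(a) For $\tau\le x\le\kappa x_0$, the number of elements of weight at least $x$ lies between two constant multiples of $x_0^{-1}[\ln(x_0/x)]^{r/2}$.*

*(b) Equation (17) holds for every cube $W$ that contains $\bar y$, is a union of cells, and has side between $\sigma/2$ and $\sigma$.*

*(c) Let $c(N)$ be the average of $c_l$ over all $N$ cells meeting the smallest box that contains $Y_1,\dots,Y_{T+1}$, as in Ref. [7]. Then*

$$\kappa N^{-2}\le c(N)\le C(\ln L)^{n+10}N^{-2}.\tag{19}$$

*Proof.* Equation (18) allows the choice $\Lambda\le C\sqrt{\ln L}$. It also places half the weight of $m$ in a cube of side $C\sigma$ about $(\bar y,\bar y)$. By Eq. (7), some point of that cube has $U\le C$. By Eq. (2), $U\le C$ within any fixed multiple of $\sigma$ from $(\bar y,\bar y)$. The same argument applies to the marginals. Using Eqs. (7) and (8), we obtain

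$$m(y,y')\ge\kappa\sigma^{-2n},\qquad d(y)\ge\kappa\sigma^{-n},\qquad\chi(y)\ge\kappa\sigma^{-2n}\tag{20}$$

for $y,y'$ in the *central cube* of side $4\sigma$ about $\bar y$.

(a) Let $v=\ln(x_0/x)$. By Eq. (2), $U\le v$ on a cube of side $\kappa\sigma\sqrt v$. Each element inside it has $g(Q)\ge ex$, and hence measured weight at least $x$. This is the lower bound.

At most $Cv^{r/2}/x_0$ elements meet the cube of half-side $\sigma\sqrt{Bv}$ about the centre. By Eq. (18), the others have total weight at most $8e^{-v}$. At most $8/x_0$ of them can therefore have weight $x$ or more.

(b) On the central cube, $\omega\le C\tau\sigma^{2n}\Lambda^n\le C\delta$. Equations (13) and (20) give $c_l=w^{2n}\chi(y)[1+O(\rho)]$. Averaging over $W$ proves the claim.

(c) The central cube contains at least $\kappa(\sigma/w)^n$ cells, each with $c_l\ge\kappa(w/\sigma)^{2n}$. In particular $N\ge\kappa(\sigma/w)^n$, and so

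$$c(N)\ge\kappa(w/\sigma)^n/N\ge\kappa N^{-2}.$$

The upper bound must also cover rarely visited cells. Let $E_l$ be the denominator in Eq. (1). If $E_l>0$, Eq. (8) gives

$$c_l\le2(w/\sigma)^{2n}D_l^+D_l^-/E_l.\tag{21}$$

Let $Q_{j'}$ be a cell adjacent to $Q_j$. Apply Eq. (3) with $\tau/w^{2n}$ in place of $\tau$; this is permitted because $\ln(w^{2n}/\tau)\le2u$. Summing over $Q_l\times Q_j$ and using Eq. (7), we get

$$M_{lj'}+\tau\ge\kappa(M_{lj}+\tau).$$

Since $D_l^+-M_{lj}\ge M_{lj'}$, it follows that $D_l^+-M_{lj}\ge\kappa D_l^+-\tau$ for every $j$.

If $D_l^+\ge C\tau$, then

$$E_l=\sum_jM_{jl}(D_l^+-M_{lj})\ge\kappa D_l^+D_l^-.$$

Otherwise both degrees are $O(\tau)$, because they differ by at most $1/T$. A nonzero $E_l$ is at least $T^{-2}$. In both cases,

$$D_l^+D_l^-/E_l\le C(T\tau)^2=C(\ln L)^{10}.$$

Insert this into Eq. (21) and use $N\le C(\ln L)^{n/2}(\sigma/w)^n$. ∎

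For $r=2$, part (a) gives, up to constant factors, the logarithmic cumulative distributions that Ref. [7] found for the $n=1$ links and the $n=2$ degrees. For the $n=2$ links, where $r=4$, the logarithm is squared. The corresponding density $v/x$ has local exponent $1+1/v$. This is consistent with the slightly larger fitted value $1.08$, although we do not derive that number.

Normalising each row of the matrix, as is done in Ref. [3], does not produce an anomalous clustering exponent either. In the window of part (b), Eqs. (9) and (20) give

$$\frac{M_{ij}}{D_i^+}=w^n\,\frac{m(y,y')}{d^+(y)}\,[1+O(\rho)],\qquad y\in Q_i,\ y'\in Q_j.$$

For the row-normalised subnetwork on this window, the numerator of Eq. (1) is thus proportional to $w^n$ and the denominator is independent of $w$, up to factors $1+O(\rho)$. The exponent is then $1$.

Finally, take the noisy model with $\varepsilon=1$ and $n=1$, started in equilibrium. Its sites are independent at every time, so it forms no domains. Theorem 1 and Corollary 1 nevertheless apply. For large $B$, Hoeffding's inequality bounds the mean of each exponential in Eq. (18) by $1+C/B$, with $C$ independent of $B$. By Markov's inequality the run is normal with probability at least $1-C/B$, so Theorem 3 applies as well. The exponents $\gamma$ and $\nu$ therefore cannot distinguish the LLC from a lattice without spatial correlations.

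## V. Conclusions

The exponents of the abstract phase-space network have been derived from the KMC dynamics. While a lattice remains active, some of its reactions are shielded from all others and act as independent coin tosses. They force the transition matrix to obey the Harnack inequality (9), whatever happens on the rest of the lattice.

For the LLC model this confirms the degree exponent $\gamma=1$ of Ref. [7] and replaces the clustering exponent $1.46$ by $2$. The exponent $1$, previously derived for prescribed landscapes [5,6], is thereby established for interacting nonequilibrium systems whose long-time law is unknown. Neither exponent depends on the reaction probabilities or on the dimension of the interfaces.

The results are asymptotic in $L$, and the constants are far from optimal. They exclude $1.46$ as the scaling exponent in the regimes treated. They give no numerical bound at $L=256$ and do not identify what produced that fit.

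Three problems remain open. The first is to prove the long survival of the LLC without spontaneous conversion, which is a hypothesis here. The second is to extend Eq. (19), which includes the most rarely visited cells, to runs that are not normal. The third is to find what the amplitude $K_W$ and the profile $\chi$ reveal about the spatial patterns, since these quantities, unlike the exponents, depend on the reaction scheme.
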